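# Minitwistor lines of ALE gravitational instantons of all ADE types

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quotient of an ALE gravitational instanton by its scalar circle action is an Einstein–Weyl space. Honda determined its family of minitwistor lines in type $\mathrm A_{\rm odd}$. We determine the family in every ADE type. When $-1\in\Gamma$, every minitwistor line is cut out by one explicit determinant of size $|\Gamma|$. We find all degenerate members with their multiplicities, rule out cusps, and characterise the family among real rational curves on the minitwistor space. In type $\mathrm A_k$ we give elementary formulas and classify all real minitwistor lines of definite type.

## 1. Introduction

Let $\Gamma\subset SU(2)$ be a nontrivial finite group, $G$ its image in $SO(3)$, and $N=|G|$. Let $M$ be the minimal resolution of $\mathbb C^2/\Gamma$, with any of Kronheimer's ALE hyperkähler metrics compatible with its complex structure. Scalar multiplication induces an isometric circle action, which we make effective.

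Its complexification acts on the twistor space $Z\to\mathbb P^1$. The quotient $S=(Z\setminus(Z_0\cup Z_\infty))/\mathbb C^*$ is an affine surface. It has a natural compactification
$$\mathcal T=S\cup\Lambda,\qquad \Lambda=\mathbb P^1/G,$$
with a real structure $\sigma$. Put $Q=N\Lambda$. For $m\in M$, let $L_m$ be the twistor line and $C_m\subset\mathcal T$ the closure of its image. By Jones–Tod [JT], these images are the minitwistor lines of the Einstein–Weyl structure on the smooth part of $M/S^1$.

### Previous results

* For $-1\in\Gamma$, Hitchin [Hi3] showed that a generic $C_m$ lies in $|Q|$, and has $N-1$ nodes if its singularities are nodes. This puts it in the setting of Honda–Nakata [HN]. He pointed out the problem of identifying these curves within $|Q|$.
* Honda [Ho1, Proposition 6.9 and Theorem 6.10] solved this problem in type $\mathrm A_{2n-1}$, using the toric structure and a hyperelliptic Jacobian. He constructed a family of hyperplane sections homeomorphic to the compactified quotient and showed that its members are precisely the minitwistor lines. He left open whether cusps occur [Ho1, Remark 6.6], and stated the expectation that multiplicities of minitwistor lines equal orbifold orders.
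* In [Ho2], again in type $\mathrm A_{\rm odd}$, Honda degenerated this family to that of a hyperbolic orbifold. Lorentzian families on the same surfaces are studied in [Ho3].

I know of no determination of the family in types $\mathrm A_{\rm even}$, $\mathrm D$ or $\mathrm E$. In the last two there is no second circle action, so Honda's method does not apply.

### New results

If $-1\in\Gamma$, the circle fixes one exceptional curve $B_0$ pointwise, the *central sphere*. In type $\mathrm A_{\rm even}$ we first blow up the central fixed point of $M$ and call the new curve $B_0$. In both cases $(\mathbb C^2\setminus0)/\Gamma\to\Lambda$ extends to a morphism $\psi:M\to\Lambda$. Let $e(z)$ be the order of the isotropy group in $G$ over $z\in\Lambda$, and put
$$\hat W=(M\cup\{\infty\})/S^1,\qquad W^\circ=\{m\in M\setminus B_0: e(\psi(m))=1\}/S^1 .$$
The set $W^\circ$ is connected, open and dense in $\hat W$.

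Let $\mathcal V$ be the set of real members of $|Q|$ that are reduced, irreducible and rational, lie in the smooth locus of $\mathcal T$, and have no real point on their normalisation.

**Theorem A.** *For every $\Gamma$ there is an explicit topological embedding $m\mapsto Q_m$ of $\hat W$ into $|Q|^\sigma\cong\mathbb{RP}^{N+2}$ with the following properties.*

1. *For $m\in W^\circ$ we have $Q_m=C_m$. The map $L_m\to C_m$ is the normalisation and is an immersion into $\mathcal T$. In particular there are no cusps.*
2. *The image of $W^\circ$ is a connected component of $\mathcal V$. Every other $Q_m$ is reducible or non-reduced.*
3. *$Q_\infty=N\Lambda$, and for $m\in B_0$ the divisor $Q_m$ has the form $D+\sigma D$.*

Suppose now that $-1\in\Gamma$. The fibre $\psi^{-1}(z)$ is a chain $B_1\cup\dots\cup B_e$ attached to $B_0$, where $e=e(z)$. Its fixed points are $o_j=B_{j-1}\cap B_j$, and the other points of $B_d$ have stabiliser of order $d$.

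For a fixed point $c$, let $\ell(c)\subset\mathcal T$ be the closure of the set of $\mathbb C^*$-orbits that tend to $c$. Put $\ell_j=\ell(o_j)$. The twistor lines through $B_0$ map to the points of a real sphere $\Sigma\subset S$. The sphere $\Sigma$ and the pencil with general member $\ell(c)$, $c\in B_0$, were described by Hitchin [Hi2].

**Theorem B.** *Let $\Gamma$ be of type $\mathrm A_{\rm odd}$, $\mathrm D$ or $\mathrm E$.*

1. *Write $m=(x,y)\in M$ and $(X,Y)\in S$ in the quiver coordinates of §2. Then $Q_m$ has the equation*
$$\det\Big(h\longmapsto \sum_a x_a^*(x_ah-hX_a)+x_a(x_a^*h-hY_a)\Big)=0 .$$
*On $W^\circ$ the map $m\mapsto Q_m$ is a real-analytic embedding.*

2. *For $m\in\psi^{-1}(z)$,*
$$Q_m=\sum_{d<j\le e}(\ell_j+\sigma\ell_j)+\begin{cases}d\,C_m&\text{if } m\in B_d\text{ is not fixed},\\ d\,(\ell_d+\sigma\ell_d)&\text{if } m=o_d.\end{cases}$$

3. *Fix a general $c\in B_0$. The image of $W^\circ$ is the unique component of $\mathcal V$ that contains curves disjoint from $\Sigma$ arbitrarily close to $\ell(c)+\sigma\ell(c)$.*

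4. *A general $Q_m$ has exactly $N-1$ ordinary nodes. Suppose $e(z)=1$, $\sigma z\ne z$, and $m\in\psi^{-1}(z)$ is near $\infty$. Then $Q_m$ is nodal, and its number of real nodes is the number of involutions in $G$.*

Part 2 confirms Honda's expectation about multiplicities in types $\mathrm D$ and $\mathrm E$. For $\mathrm E_6,\mathrm E_7,\mathrm E_8$, part 4 gives 3 real nodes out of 11, 9 out of 23, and 15 out of 59.

**Theorem C.** *In type $\mathrm A_k$ with $k\ge2$, the set $\mathcal V$ has exactly $4^{\lfloor k/2\rfloor}$ connected components, each homeomorphic to $\mathbb R^2\times S^1$. All its members are given by (7.1). The instanton's component is the one in which all signs in (7.1) agree, and its hyperplanes are given by (7.2).*

In types $\mathrm D$ and $\mathrm E$ we do not solve Kronheimer's matrix equations in closed form, nor count the other components of $\mathcal V$.

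In §§2–6 we assume $-1\in\Gamma$. Section 7 treats type $\mathrm A$.

## 2. Standard facts

### Quiver coordinates

The vertices of the McKay graph split as $I_+\sqcup I_-$ according to the action of $-1$. Orient every edge from $I_+$ to $I_-$, and call this quiver $\mathsf Q$. Let $\delta_i$ be the dimensions of the irreducible representations of $\Gamma$, and put
$$V_i=\mathbb C^{\delta_i},\qquad H_\pm=\bigoplus_{i\in I_\pm}\operatorname{End}V_i,\qquad H=H_+\oplus H_- .$$
Then $\dim H_\pm=N$.

A pair $(X,Y)$ consists of maps $X_a:V_i\to V_j$ and $Y_a:V_j\to V_i$ for each arrow $a:i\to j$. Products with two arrow factors are summed over arrows. Thus $XY=\sum X_aY_a\in H_-$ and $x^*hX=\sum x_a^*h_jX_a\in H_+$.

Let $\lambda$ be a real vector with $\lambda\cdot\delta=0$ and $\lambda\cdot\alpha\neq0$ for all real roots $\alpha$. Regard it as a central element of $H$. A pair is *stable* if $\lambda\cdot\dim U>0$ for all proper nonzero subrepresentations $U$. We use the following results [Kr1, Kr2, HKLR, Ki, CS, CH].

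**(K1)** The instanton is
$$M=\{(x,y): xy=0,\ yx=0,\ xx^*-x^*x+yy^*-y^*y=\lambda\}\Big/\prod U(\delta_i),$$
with circle action $s\cdot(x,y)=(x,sy)$. The parameter $\lambda$ may be taken in any prescribed Weyl chamber. For $\lambda=0$ the same quotient is the flat orbifold $\mathbb C^2/\Gamma$, and its nonzero points are simple representations.

**(K2)** The space $\mathcal Z=Z\setminus Z_\infty$ is the smooth quasi-projective threefold
$$\{(X,Y,u): XY-YX=u\lambda,\ (X,Y)\text{ stable}\}\Big/\prod GL(\delta_i),$$
with action $s\cdot(X,Y,u)=(X,sY,su)$. Its fibre over $0$ is $M$. The twistor lines are
$$L_m(u)=(x-uy^*,\ y+ux^*,\ u),$$
and $(m,u)\mapsto L_m(u)$ is a diffeomorphism $M\times\mathbb C\to\mathcal Z$. Every real section of $Z$ sufficiently near a twistor line is a twistor line.

**(K3)** Let $R$ be the ring of invariant functions on $\{XY-YX=u\lambda\}$, graded by this action. Then $\operatorname{Spec}R$ is a flat deformation of $\mathbb C^2/\Gamma$ over the $u$-line, and $R/(u)=\mathbb C[z_1,z_2]^\Gamma$ with degrees halved. The natural map $\varpi:\mathcal Z\to\operatorname{Spec}R$ is proper. It contracts the exceptional curve $B\subset M$ to the vertex and is an isomorphism elsewhere. Points outside $B$ are simple representations.

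The surface $M$ is the minimal resolution of $T^*\mathbb P^1/G$. This gives the chains $B_1\cup\dots\cup B_e$ of §1. The holomorphic symplectic form has weight one, so induction along a chain shows that the weights on $T_{o_j}M$ are $(j,1-j)$.

### The minitwistor space

We have $S=\{u=1\}$, $\mathcal T=\operatorname{Proj}R$, $\Lambda=\{u=0\}$, and $\sigma(X,Y,u)=(Y^*,X^*,\bar u)$.

Away from the vertex, $\mathbb C^*$ acts freely on $\operatorname{Spec}R$, except that the stabiliser over $z\in\Lambda$ has order $e(z)$. Hence $\mathcal T$ is smooth outside the points with $e(z)>1$, and $e(z)\Lambda$ is Cartier near $z$. The divisor $Q$ is ample and Cartier, with $H^0(Q)=R_N$.

The restriction $Q|_\Lambda$ pulls back to $\mathcal O(2N)$ on $\mathbb P^1$. The wedge of $du$ with the relative symplectic form is a volume form of weight two, so $K_{\mathcal T}=-2\Lambda$. Thus, as in [Hi3],
$$Q\cdot\Lambda=2,\qquad Q^2=2N,\qquad K_{\mathcal T}\cdot Q=-4,\qquad p_a(Q)=N-1. \tag{2.1}$$

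The image of $L_m$ is parametrised by
$$f_m(u)=u^{-1}\cdot L_m(u)=(x-uy^*,\ x^*+u^{-1}y)\in S,\qquad u\in\mathbb C^*.$$
Directly from this formula,
$$f_{s\cdot m}(u)=f_m(u/s)\quad(|s|=1),\qquad \sigma f_m(u)=f_m(-1/\bar u). \tag{2.2}$$
Let $I_u$ be the complex structure of the twistor fibre over $u$. By (K2),
$$m\mapsto f_m(u)\ \text{ is a biholomorphism }(M,I_u)\to S\ \text{ for each }u\in\mathbb C^*. \tag{2.3}$$

### Choice of chamber

Put $\partial_i=\mp\delta_i$ for $i\in I_\pm$. We use the following facts about representations of $\mathsf Q$ [DR].

* An indecomposable $U$ is preprojective, regular or preinjective according as $\partial\cdot\dim U$ is positive, zero or negative. If it is not regular, $\dim U$ is a real root.
* $\operatorname{Ext}^1(U',U)=0$ if $U$ is preinjective and $U'$ has no preinjective summand.
* Duality and reflection functors preserve regularity.
* There are infinitely many regular simple representations of dimension $\delta$. Their proper subrepresentations are preprojective. Only finitely many of them map nontrivially to a given regular representation.

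**We take $\lambda$ in a chamber whose closure contains $\partial$.** Then $\lambda\cdot\dim U$ is positive for nonzero preprojective $U$ and negative for nonzero preinjective $U$. In particular, $(X,0)$ is stable whenever $X$ is regular simple of dimension $\delta$.

**Lemma 1.** *If $(x,y)\in M$, then $x$ is a regular representation of $\mathsf Q$.*

*Proof.* Write $x=U\oplus U'$, where $U$ is the preinjective part. Let $y'$ be the block of $y$ from $U$ to $U'$. The equation $xy-yx=0$ says that $y'$ annihilates, under the trace pairing, the image of
$$\bigoplus_i\operatorname{Hom}(U'_i,U_i)\to\bigoplus_{a:i\to j}\operatorname{Hom}(U'_i,U_j),\qquad k\mapsto xk-kx.$$
The cokernel of this map is $\operatorname{Ext}^1(U',U)=0$. So $y'=0$, and $U$ is a subrepresentation of $(x,y)$. Stability forces $U=0$. Since $\partial\cdot\delta=0$, there is no preprojective summand either. ∎

## 3. Two kinds of curves in $S$

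**Lemma 2.** *Let $m$ have finite stabiliser, of order $d$.*

1. *The map $f_m$ is an immersion on $\mathbb C^*$. We have $f_m(u)=g_m(u^d)$, where $g_m:\mathbb P^1\to C_m$ is the normalisation and $g_m^{-1}(\Lambda)=\{0,\infty\}$.*
2. *If $C_{m'}=C_m$, then $m'\in S^1\cdot m$.*

*Proof.* By (2.2), the diffeomorphism (2.3) takes the Killing field at $m$ to $-iuf_m'(u)$. This vector is therefore nonzero.

Extend $f_m$ to $\mathbb P^1\to\mathcal T$. As $S$ is affine, one of $0,\infty$ maps to $\Lambda$, and by reality both do. The induced map to the normalisation of $C_m$ is unramified on $\mathbb C^*$. By Riemann–Hurwitz it is $u\mapsto u^{d'}$ in a suitable coordinate. By (2.2) and (2.3), $s\cdot m=m$ if and only if $s^{d'}=1$. Hence $d'=d$.

For part 2, the two normalisations differ by an automorphism preserving $\{0,\infty\}$. So $f_{m'}(u)=g_m(cu^k)$ for some $c\in\mathbb C^*$ and some integer $k\neq0$. The reality condition in (2.2) gives $|c|=1$.

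If $k=d$, choose $s$ with $s^d=c$. Then $f_{s\cdot m'}=f_m$, so $s\cdot m'=m$.

If $k\ne d$, then for every $s\in S^1$ the equation $c(u/s)^k=u^d$ has a solution $u\in\mathbb C^*$. There $f_{s\cdot m'}(u)=f_m(u)$, so $s\cdot m'=m$ by (2.3). This holds for all $s$, so $m$ is fixed, a contradiction. ∎

The use of the Białynicki-Birula decomposition in the next lemma follows [Hi2].

**Lemma 3.**

1. *For each fixed point $c$, the set of $p\in S$ with $\lim_{s\to0}s\cdot p=c$ is a closed affine line. These lines partition $S$.*
2. *The lines with $c\in B_0$ are the fibres of an $\mathbb A^1$-bundle $\pi:S^0\to B_0$, where $S^0\subset S$ is open and dense.*
3. *For each fibre of $\psi$, the $2e$ curves $\ell_j,\sigma\ell_j$ are distinct.*

*Proof.* All limits exist because $\varpi$ is proper and $R$ is positively graded. The weights on $T_{o_j}\mathcal Z$ are $(j,1-j,1)$. By [BB], the attracting set of $o_j$ in $\mathcal Z$ is equivariantly isomorphic to $\mathbb C^2$ with weights $(j,1)$. Over $B_0$ these planes form a bundle that is open in $\mathcal Z$.

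On each plane $u$ has weight one and nonzero differential, so it is a nonzero linear function. Its level set $u=1$ is an affine line. This line is closed in $S$, because a nonconstant morphism from $\mathbb A^1$ to an affine variety is finite. This proves parts 1 and 2.

Now remove from $S$ the line $\ell_1$ and the finitely many lines of the isolated fixed points. What remains is an $\mathbb A^1$-bundle over $\mathbb C$, which is contractible. By the Gysin sequence, the removed lines have linearly independent classes in $H_2^{BM}(S)\cong H^2(S)$.

Under (2.3) with $u=1$, the involution $\sigma$ becomes the action of $-1\in S^1$. It is therefore isotopic to the identity. It reverses the orientation of complex curves, so $[\sigma\ell_j]=-[\ell_j]$. An equality $\ell_i=\sigma\ell_j$ would give $[\ell_i]+[\ell_j]=0$, which is impossible. ∎

## 4. The determinant

For $m=(x,y)$, define an endomorphism of $H_+\oplus H_-$ by
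$$\Delta(h_+,h_-)=\big(x^*x\,h_+-x^*h_-X,\ \ u\,xx^*h_--xh_+Y\big),$$
and put $F_m(X,Y,u)=\det\Delta$. At $u=1$ this is the determinant of Theorem B. The operator is modelled on the Laplacian of the ADHM construction [KN].

Gauge transformations of $(X,Y)$ and unitary gauge transformations of $x$ conjugate $\Delta$. The second block row has $N$ rows and is linear in $(Y,u)$. Hence $F_m\in R_N$. It depends real-analytically on $m$. It does not involve $y$, so it is $S^1$-invariant.

Replacing $(X,Y,u)$ by its image under $\sigma$ replaces $\Delta$ by its Hilbert–Schmidt adjoint. So $F_m$ is real.

**Lemma 4.** *We have $F_m(f_m(v))=0$ for all $m\in M$ and $v\in\mathbb C^*$. If $m$ has stabiliser of finite order $d$, then $F_m$ vanishes to order at least $d$ along $C_m$.*

*Proof.* Let $h$ be an isomorphism from $p=(X,Y)\in S$ to $f_m(v)$. This means
$$xh-hX=v\,y^*h,\qquad v(x^*h-hY)=-yh. \tag{4.1}$$
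Hence $\Delta h=v(yx)^*h_+-v^{-1}(xy)h_-=0$.

For the second claim, take $p\in C_m\cap S$. There are $d$ distinct values $v$ with $f_m(v)=p$, giving isomorphisms $h_v\in\ker\Delta$. We show that they are linearly independent.

Write (4.1) as $(a_0+va_1)h=0$ with linear maps $a_0,a_1$. Choose $v_0\in\mathbb C^*$ with $f_m(v_0)\neq p$. By Schur's lemma $a_0+v_0a_1$ is injective, so it has a left inverse $b$. Then
$$ba_1h_v=(v_0-v)^{-1}h_v .$$
The $h_v$ are eigenvectors with distinct eigenvalues, so they are independent. Thus $\Delta$ has corank at least $d$ at $p$, and its determinant vanishes there to order at least $d$. ∎

**Lemma 5.** *For every $m\in M$, the restriction $F_m|_\Lambda$ is nonzero, with divisor $\psi(m)+\sigma\psi(m)$.*

*Proof.* Define $T_X:H_-\to H_+$ by $T_Xh=x^*hX$. In orthonormal bases,
$$F_m(X,Y,0)=\pm\det T_X\cdot\overline{\det T_{Y^*}} .$$
By Lemma 1, $x^*$ is a regular representation of the opposite quiver. Apply the reflection functors at all vertices of $I_+$. This gives a regular representation $x'$ of $\mathsf Q$. Its spaces are $V_j$ at $j\in I_-$ and
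$$\ker\Big(\bigoplus_{a:i\to j}V_j\xrightarrow{(x_a^*)}V_i\Big)\quad\text{at } i\in I_+,$$
and its maps are the projections. From this description, $\ker T_X=\operatorname{Hom}(X,x')$. So $T_X$ is invertible for some regular simple $X$ of dimension $\delta$.

The variety of stable pairs with $u=0$ is irreducible, being a principal bundle over $M$ with connected group. It contains this pair $(X,0)$. Hence $\det T_X\neq0$ on a dense open set of the simple pairs with $u=0$. Since $\sigma$ preserves the simple pairs, the same holds for $\det T_{Y^*}$. Therefore $F_m|_\Lambda\ne0$.

By (2.1) its divisor has degree two, and it varies continuously with $m$. If $m\notin B$, then $f_m(0)=\psi(m)$ because $L_m(0)=m$. By Lemma 4 the divisor then contains $\psi(m)$ and $\sigma\psi(m)$. These two points are distinct for a dense set of $m$, so the formula follows by continuity. ∎

We define $Q_m$ to be the divisor of $F_m$ on $\mathcal T$.

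## 5. The divisors and the embedding

Fix $z\in\Lambda$ and put $e=e(z)=e(\sigma z)$.

**Lemma 6.** *If $m\in B_1\cup\dots\cup B_{j-1}\cup\{o_j\}$, then $F_m$ vanishes on $\ell_j$ and on $\sigma\ell_j$.*

*Proof.* First suppose that $p_n\to p$ in $S$, $s_n\to0$ in $\mathbb C^*$, and $s_n\cdot p_n\to m$. Write $s_n\cdot p_n=L_{m_n}(s_n)$. Then $m_n\to m$ and $p_n=f_{m_n}(s_n)$. Lemma 4 gives $F_m(p)=0$ in the limit.

Now take $p\in\ell_j\cap S$ and $p_n\in S^0$ with $p_n\to p$. Let $K_n\subset\mathcal Z$ be the closure of $\{s\cdot p_n:0<|s|\le1\}$. These sets are compact, connected and $S^1$-invariant, and they meet $B_0$. As $\varpi$ is proper, they lie in one compact set. So a subsequence has a Hausdorff limit $K$ with the same four properties.

The part of $K$ with $u\neq0$ is $\{s\cdot p:0<|s|\le1\}$, whose closure meets $M$ only in $o_j$. Hence $K\cap M$ is connected. It lies in $B$, because $\varpi(s_n\cdot p_n)$ tends to the vertex whenever $s_n\to0$.

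Thus $K\cap M$ is a closed, connected, invariant subset of the tree of spheres $B$. It contains $o_j$ and meets $B_0$. Every circle orbit in $B_1\cup\dots\cup B_{j-1}$ separates $o_j$ from $B_0$ in $B$, so $K$ contains this whole chain.

By the first paragraph, $F_m(p)=0$ for every $m\in K\cap M$. The claim for $\sigma\ell_j$ follows by reality. ∎

**Proof of B2 and A1.** By Lemma 5, $Q_m$ meets $\Lambda$ only at $z$ and $\sigma z$. There $e\Lambda$ is Cartier. So each branch at infinity of a component of $Q_m$ has intersection number at least $1/e$ with $\Lambda$.

Let $m\in B_d$ be non-fixed. By Lemmas 2 and 3, the curves $C_m,\ell_j,\sigma\ell_j$ are distinct. The first has two branches at infinity and each of the others has one. Lemmas 4 and 6 give
$$Q_m\ \ge\ d\,C_m+\sum_{j>d}(\ell_j+\sigma\ell_j).$$
The intersection number of the right side with $\Lambda$ is at least
$$\frac{2d}e+\frac{2(e-d)}e=2=Q\cdot\Lambda .$$
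Since $\Lambda$ is ample, the two divisors are equal.

Next let $m=o_d$. By Lemma 6, $Q_m$ contains $\ell_j$ and $\sigma\ell_j$ for $j\ge d$. Take a small disc transverse to $\ell_d$ that misses the other components of $Q_m$. For non-fixed $m'\in B_d$, the case already proved shows that all zeros of $F_{m'}$ on this disc have order divisible by $d$.

Let $m'\to m$. By Hurwitz's theorem, the multiplicity of $\ell_d$ in $Q_m$ is a multiple of $d$, and hence at least $d$. The same holds for $\sigma\ell_d$. The same intersection count now proves B2.

For $m\in W^\circ$ we have $d=e=1$, so $Q_m=C_m$ and $f_m$ is its normalisation. The divisor $f_m^*\Lambda$ has degree two and therefore equals $0+\infty$. So $f_m$ is an immersion at these two points as well. This proves A1. ∎

B2 also gives the second sentence of A2 and the statement about $B_0$ in A3.

**Continuity at infinity.** Let $|m|^2=|x|^2+|y|^2\to\infty$. Any limit of $m/|m|$ is a nonzero solution of the equations in (K1) with $\lambda=0$, so it is simple.

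For a simple pair, $x^*x+xx^*$ is positive definite. Indeed, a kernel vector at a vertex of $I_+$ spans a subrepresentation, and a kernel vector at a vertex of $I_-$ gives a one-dimensional quotient. By compactness, $x^*x+xx^*\ge\varepsilon|m|^2$ for some $\varepsilon>0$ and all large $|m|$.

On bounded sets of $(X,Y)$ with $u=1$, the remaining terms of $\Delta$ are $O(|m|)$. So, after division by a positive constant depending on $m$, the function $F_m$ tends to $1$ pointwise on $S$. As $R_N$ is finite-dimensional, $Q_m\to\operatorname{div}(u^N)=N\Lambda$. We set $Q_\infty=N\Lambda$.

**Injectivity.** The divisor $Q_m$ contains $\Lambda$ only for $m=\infty$. If $m\in M$ is not fixed, $C_m$ is the unique component with two branches at infinity, and it determines the orbit of $m$ by Lemma 2. If $m$ is fixed, there is no such component.

It remains to distinguish the fixed points. For $c\in B_0$, the map $f_c$ is constant, with value a real point $f_c(1)\in\ell(c)$. By Lemma 3(1), this point lies on no other $\ell(c')$ or $\sigma\ell(c')$. The argument of Lemma 3(3), applied with any one line over $B_0$, also shows that $\ell(c)\ne\sigma\ell(c')$ whenever $c$ or $c'$ is isolated. So $\ell(c)\neq\sigma\ell(c')$ for all fixed points $c,c'$. By B2, the divisor $Q_{o_d}$ therefore determines the set $\{o_d,\dots,o_e\}$, and hence $o_d$.

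Since $\hat W$ is compact, $m\mapsto Q_m$ is a topological embedding.

**Proof of B1.** It remains to show that the map is an immersion on $W^\circ$. Suppose $w\in T_mM$ and $\partial_wF_m\in\mathbb RF_m$. Differentiating $F_m(f_m(u))=0$ shows that $\partial_wf_m(u)$ is tangent to the reduced curve $Q_m$ for all but finitely many $u$.

Let $\mathbf k$ be the Killing field at $m$. By (2.2) and (2.3), $w\in\operatorname{span}_{\mathbb R}(\mathbf k,I_u\mathbf k)$ for these $u$. Two values with $I_u\ne\pm I_{u'}$ give $w\in\mathbb R\mathbf k$. ∎

## 6. The family among all real rational curves

We use the following consequence of the compactness of spaces of stable maps [FP].

**(N)** Suppose reduced irreducible rational curves converge as cycles to a reduced irreducible curve. Then a subsequence of their normalisations, suitably parametrised, converges uniformly to its normalisation.

Indeed, the limiting stable map has exactly one nonconstant component, and stability then excludes contracted components.

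**Proof of A2.** By A1 and (2.2), the image of $W^\circ$ lies in $\mathcal V$. It is connected. It is closed in $\mathcal V$, being the intersection of $\mathcal V$ with the compact image of $\hat W$. We show that it is open.

Let $C_n\in\mathcal V$ tend to $Q_m$, where $m\in W^\circ$. By (N) we may assume that normalisations $g_n$ of $C_n$ tend to $f_m$. After Möbius transformations tending to the identity, $g_n^*\Lambda=0+\infty$.

The real structure on the domain of $g_n$ has no fixed point, so it is $u\mapsto-r_n/\bar u$ with $r_n>0$. Since $f_m$ is birational, $r_n\to1$. After rescaling $u$ we may take $r_n=1$. Then $\gamma_n(u)=u\cdot g_n(u)$ is a real section of $Z$ over $\mathbb C^*$.

An element $\phi\in R_l$, regarded as a function on $S$, has a pole of order at most $l$ along $\Lambda$. So $\phi(\gamma_n(u))=u^l\phi(g_n(u))$ is holomorphic at $u=0$. By the maximum principle it converges to $\phi(L_m(u))$ uniformly on $|u|\le1$.

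Since $L_m$ misses $B$, (K3) shows that for large $n$ the section $\gamma_n$ extends over $0$, and that $\gamma_n\to L_m$ on this disc. By reality the same holds on all of $\mathbb P^1$. By (K2), $\gamma_n$ is eventually a twistor line $L_{m_n}$ with $m_n\to m$. Hence $C_n=Q_{m_n}$ with $m_n\in W^\circ$. ∎

**Proof of B3, and of $\dim|Q|=N+2$.** The sphere $\Sigma=\{f_c(1):c\in B_0\}$ is a connected component of the real surface $S^\sigma$. By (2.3), $C_m$ misses $\Sigma$ whenever $m$ is not fixed. For $c\in B_0$, the curve $\ell(c)$ meets $\Sigma$ exactly in $f_c(1)$.

Let $c\in B_0$ with $e(\psi(c))=1$ and $\psi(c)\neq\sigma\psi(c)$, and put $D=\ell(c)$. Then $Q_c=D+\sigma D$ and $D\cdot\Lambda=1$. So $D$ is a smooth rational curve in the smooth locus of $\mathcal T$. Adjunction and (2.1) give
$$D^2=0,\qquad D\cdot\sigma D=Q\cdot D=N.$$
The set $D\cap\sigma D$ is the fibre over $(c,c)$ of the morphism
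$$(\pi,\pi\sigma):S^0\cap\sigma S^0\to B_0\times\overline{B_0}.$$
The diagonal is Zariski dense in $B_0\times\overline{B_0}$. By generic smoothness, for general $c$ the curves $D$ and $\sigma D$ meet transversally in $N$ points $P_1,\dots,P_N\in S$. Fix such a $c$, and let $P_1=f_c(1)$.

The sections of $Q$ that vanish at all $P_i$ restrict to a space of dimension at most one on each of $D$ and $\sigma D$. So they form a space of dimension at most $3$. Riemann–Roch on a resolution of the rational surface $\mathcal T$ gives $h^0(Q)\ge N+3$. Hence $h^0(Q)=N+3$, and the $P_i$ impose independent conditions.

Work in a real affine chart of $|Q|$ near $F_c$. Let $\tau_i(F)$ be the critical value of $F$ near $P_i$. Its differential at $F_c$ is evaluation at $P_i$, so $\tau_1,\dots,\tau_N$ are part of a coordinate system. A nearby member has a node near $P_i$ if $\tau_i=0$, and it has no other singularities.

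The two branches at $P_1$ are conjugate, so the Hessian of $F_c|_\Sigma$ at its only zero $P_1$ is definite. Choose the sign of $F_c$ to make it positive. A nearby real member then misses $\Sigma$ exactly when $\tau_1>0$.

A nearby member of $\mathcal V$ must have $N-1$ nodes. So those that miss $\Sigma$ lie in the real three-dimensional half-ball
$$\mathcal B=\{\tau_2=\dots=\tau_N=0,\ \tau_1>0\}.$$

Conversely, the normalisation of a member of $\mathcal B$ consists of two spheres joined by one neck, so the member is irreducible and rational. A real point of its normalisation would map near a real $P_i$. There is no such point near $P_1$, and at every other real node $\sigma$ exchanges the two branches. Hence $\mathcal B\subset\mathcal V$.

The half-ball $\mathcal B$ is connected and contains $Q_m$ for $m\in W^\circ$ near $c$. Together with A2, this proves B3. ∎

**Proof of B4.** The members of $\mathcal B$ are nodal. So the non-nodal $Q_m$ form a proper real-analytic subset of the connected manifold $W^\circ$. This proves the first claim.

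The count of real nodes follows Hitchin's picture of geodesics near the orbifold point [Hi3] and Honda's computation for cyclic quotients of a quadric [Ho2, §2].

Let $m\to\infty$ in $\psi^{-1}(z)$, and pass to a subsequence with $m/|m|\to m_0$. Dividing all matrices by $|m|$ moves $f_m$ into the fibre of $\operatorname{Spec}R$ over $|m|^{-2}$. The resulting maps converge locally uniformly to the flat model $f_{m_0}:\mathbb C^*\to(\mathbb C^2\setminus0)/\Gamma$.

Identify $\mathbb C^2/\pm1$ with the cone $\{w\in\mathbb C^3:w\cdot w=0\}$, so that $\sigma$ is complex conjugation. Then $f_{m_0}$ parametrises the image modulo $G$ of a conic $\{w\cdot n=1\}$, where $n\in\mathbb R^3\setminus0$. The assumptions on $z$ say that $gn\neq\pm n$ for all $g\ne1$.

For $g\neq1$, the conics of $n$ and $gn$ meet transversally in two distinct conjugate points. No point $w$ lies on three of the conics, because $\{n':w\cdot n'=1\}$ is a real line and meets a sphere at most twice. Since $G$ acts freely on the punctured cone, the image of the conic has exactly $N-1$ nodes.

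Let $w$ lie on the conics of $n$ and $gn$. Its image is real if and only if $\bar w=hw$ for some $h\in G$. Such an $h$ is nontrivial and preserves $\{n,gn\}$, so $h=g$ and $g^2=1$. Conversely, an involution $g$ exchanges the two intersection points. So the real nodes correspond bijectively to the involutions.

Transverse double points persist uniquely under small deformations, and so does their reality. By (2.1), these $N-1$ nodes account for all singularities of $Q_m$. ∎

This proves Theorem B, and Theorem A when $-1\in\Gamma$.

## 7. Type A

Let $\Gamma$ be cyclic of order $\nu=k+1\ge3$. In this section $x,y,z$ are Hitchin's coordinates [Hi1]. The twistor space is a resolution of
$$xy=\prod_{i=1}^\nu(z-a_iu),\qquad a_1<\dots<a_\nu.$$
Put $\kappa=1$ for even $\nu$ and $\kappa=2$ for odd $\nu$, so that $2N=\kappa\nu$. List the $a_i$, each $\kappa$ times, as $b_1\le\dots\le b_{2N}$.

The invariants $\xi=x^\kappa/u^N$, $\eta=(-1)^Ny^\kappa/u^N$ and $\zeta=z/u$ give
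$$S=\{\xi\eta=\phi_-\phi_+\},\qquad\phi_-=\prod_{j\le N}(\zeta-b_j),\quad\phi_+=\prod_{j>N}(b_j-\zeta),$$
with $\sigma(\xi,\eta,\zeta)=(\bar\eta,\bar\xi,\bar\zeta)$.

The functions $1,\zeta,\dots,\zeta^N,\xi,\eta$ embed $\mathcal T$ in $\mathbb P^{N+2}$ as a surface of degree $2N$, with hyperplane class $Q$. The fibres of $\zeta$ are conics through the two singular points at infinity. When $\kappa=2$, the points $(0,0,a_i)$ are also singular.

### Proof of Theorem C

For $q=a+i\rho$ with $\rho\ge0$, write $\sqrt{q-b_j}=c_j+is_j$ with $c_j,s_j\ge0$. Put
$$l_j^+=c_ju-s_j,\qquad l_j^-=s_ju+c_j .$$
Call $\epsilon\in\{\pm\}^{2N}$ *admissible* if it has an even number of plus signs and $\epsilon_i=\epsilon_j$ whenever $b_i=b_j$. For $\rho>0$, $|t|=1$ and admissible $\epsilon$, consider
$$\zeta=a+\frac\rho2\Big(u-\frac1u\Big),\qquad \xi=t(-u)^{-N}\prod_jl_j^{\epsilon_j},\qquad\eta=t^{-1}u^{-N}\prod_jl_j^{-\epsilon_j}. \tag{7.1}$$

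*These curves lie in $\mathcal V$.* They lie in $\mathcal T$ because $l_j^+l_j^-=u(\zeta-b_j)$. The substitution $u\mapsto-1/u$ fixes $\zeta$ and sends
$$l_j^+\mapsto-l_j^-/u,\qquad l_j^-\mapsto l_j^+/u .$$
It therefore exchanges $\bar t\xi$ and $t\eta$. So the curve is real, with real structure $u\mapsto-1/\bar u$. Also $\bar t\xi+t\eta$ is a polynomial in $\zeta$ of degree at most $N$, so the curve lies in a hyperplane. This hyperplane misses the singular points at infinity.

At each of the two points over $\zeta=b_j$, exactly one of $\xi,\eta$ vanishes, and it is a different one at the two points. So the map is birational onto its image and avoids $(0,0,a_i)$. The image has degree $2N$ and is thus the whole hyperplane section.

*Every $C\in\mathcal V$ has this form.* On the normalisation of $C$, the function $\zeta$ has degree two. There are no real points, so $\sigma$ exchanges the two ramification points. Their images are distinct, and hence are $q,\bar q$ with $\rho>0$.

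We can therefore choose a coordinate $u$ in which $\zeta$ is as in (7.1). It is unique up to $u\mapsto-1/u$, and the real structure is $u\mapsto-1/\bar u$.

Now $u^N\xi$ and $u^N\eta$ are polynomials with product $(-1)^N\prod l_j^+l_j^-$. By reality, the orders of $\xi$ at the two points over $a_i$ add up to $\kappa$. If $\kappa=2$, they are not both $1$, since $C$ misses $(0,0,a_i)$. So $C$ has the form (7.1) with $t\in\mathbb C^*$, and $\epsilon_i=\epsilon_j$ whenever $b_i=b_j$.

Reality now says $|t|^2=(-1)^{n_+}$, where $n_+$ is the number of plus signs. Hence $|t|=1$ and $\epsilon$ is admissible.

*Counting components.* The change $u\mapsto-1/u$ reverses all signs. So $\mathcal V$ is in bijection with the set of triples $(q,t,\epsilon)$ with $\epsilon_1=+$. The curve clearly depends continuously on the triple.

Conversely, let $C_n\to C$ in $\mathcal V$. By (N), the branch values $q_n$ converge to that of $C$. Any subsequential limit of $(q_n,t_n,\epsilon_n)$ then parametrises $C$. So the bijection is a homeomorphism.

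The number of admissible $\epsilon$ with $\epsilon_1=+$ is $2^{\nu-2}$ for even $\nu$ and $2^{\nu-1}$ for odd $\nu$. In both cases it equals $4^{\lfloor k/2\rfloor}$.

*The instanton's component.* Hitchin's twistor lines [Hi1] arise by factorising the quadratics $z(u)-a_iu$. The roots of $x(u)$ are those given by one fixed sign of the square roots of the discriminants. Off the axis, a scalar rotation puts $z(u)$ in the form $\frac\rho2u^2+au-\frac\rho2$. The images of the twistor lines are then exactly the curves (7.1) with all signs $+$, and $(q,t)$ are coordinates on $W^\circ$.

To find their hyperplanes, put $\alpha=\rho u/2$, $\beta=-\rho/(2u)$, and
$$\Pi=\prod_{j\le N}c_j\prod_{j>N}s_j,\qquad U_-(w)=\prod_{j\le N}(c_j^2+w),\qquad U_+(w)=\prod_{j>N}(s_j^2-w).$$
Since $c_js_j=\rho/2$, we have $\Pi\,\bar t\xi=U_-(\beta)U_+(\alpha)$. So the hyperplane is
$$\Pi\,(\bar t\xi+t\eta)=U_-(\alpha)U_+(\beta)+U_-(\beta)U_+(\alpha). \tag{7.2}$$
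The right side is symmetric in $\alpha,\beta$. It is read as a polynomial in $\zeta$ through
$$\alpha+\beta=\zeta-a,\qquad\alpha\beta=-\rho^2/4 .$$
This proves Theorem C. ∎

### Proof of Theorem A for odd $\nu$

On $W^\circ$, define $Q_m$ by (7.2). By Theorem C its image is a component of $\mathcal V$, and (7.1) with all signs $+$ is the normalisation of $Q_m$.

The function $\zeta$ ramifies only at $u=\pm i$. At $u=-i$,
$$u\frac{d\log\xi}{du}=\frac12\sum_j\frac{q-b_j}{|q-b_j|}.$$
This has positive imaginary part, so it is nonzero. Reality gives the same conclusion at $u=i$. This proves A1.

It remains to extend the family to $\hat W$. Put $b=b_N=b_{N+1}$. In the Gibbons–Hawking description, $q$ identifies the torus quotient of the instanton with the closed upper half-plane. Near the central fixed point, $q-b$ is a positive multiple of $(|w_1|+i|w_2|)^2$ to leading order, in equivariant local coordinates $(w_1,w_2)$. Blowing up that point therefore amounts to using polar coordinates
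$$q=b+re^{2i\theta},\qquad r\ge0,\quad0\le\theta\le\pi/2 .$$

Evaluating the twistor lines at $u=0$ shows that the slice $t=1$ is the image of a translate of the positive real part of the toric surface $M$. Its closure is a continuous section over the torus quotient. So $\hat W$ is the product of the blown-up, compactified half-plane with the $t$-circle, where the circle is collapsed over $\theta=0$, over $\theta=\pi/2$, and over $q=\infty$. We examine (7.2) along each part of the boundary.

*The axis $q=a\ne b$.* The coefficients of (7.2) are continuous up to $\rho=0$. There $\Pi=0$ and $\{\alpha,\beta\}=\{\zeta-a,0\}$. The equation becomes a nonzero multiple of
$$\prod_{j\le N}\big(\zeta-\min(a,b_j)\big)=0\quad(a<b),\qquad\prod_{j>N}\big(\max(a,b_j)-\zeta\big)=0\quad(a>b). \tag{7.3}$$

*The central sphere $r=0$.* We have $c_Ns_{N+1}=r\sin\theta\cos\theta$ and
$$(c_N^2+\alpha)(s_{N+1}^2-\beta)=r\big(\alpha\sin^2\theta-\beta\cos^2\theta+2r\sin^2\theta\cos^2\theta\big).$$
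So (7.2), divided by $r$, extends continuously to $r=0$. There it is a nonzero multiple of
$$\bar\gamma\xi+\gamma\eta=|\gamma|^2\phi_-+\phi_+,\qquad \gamma=t\tan\theta\,\Bigg(\frac{\prod_{j>N+1}(b_j-b)}{\prod_{j<N}(b-b_j)}\Bigg)^{1/2}. \tag{7.4}$$
Here $\gamma\in\mathbb P^1$ parametrises $B_0$, and $\gamma=\infty$ means the equation $\phi_-=0$.

For $\gamma\in\mathbb C^*$, the divisor (7.4) is $D+\sigma D$ with $D=\{\xi=\gamma\phi_-,\ \eta=\gamma^{-1}\phi_+\}$. For $\gamma=0,\infty$, it is a sum of conjugate pairs of lines.

*The point $q=\infty$.* On the right of (7.2), the coefficient of $\zeta^l$ is continuous in $(q,b_1,\dots,b_{2N})$ and homogeneous of degree $2N-l$. The function $\Pi$ is continuous and homogeneous of degree $N$.

When all $b_j=0$ and $\zeta=0$, we have $\{\alpha,\beta\}=\{s_1^2,-c_1^2\}$. The constant coefficient is then $|q|^{2N}$. So for fixed $b_j$ the constant term dominates as $q\to\infty$, and the divisor tends to $N\Lambda$.

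The family therefore extends continuously to $\hat W$. All the added divisors are reducible or non-reduced. They are also pairwise distinct. In (7.3), $a$ is the largest or smallest root respectively, and (7.4) determines $\gamma$ because $\xi,\eta,\phi_-,\phi_+$ are linearly independent.

The extended map is thus a continuous injection of the compact space $\hat W$, and hence an embedding. It satisfies A1–A3, which completes the proof of Theorem A. ∎

## References

[BB] A. Białynicki-Birula, *Some theorems on actions of algebraic groups*, Ann. of Math. 98 (1973).

[CH] W. Crawley-Boevey, M. Holland, *Noncommutative deformations of Kleinian singularities*, Duke Math. J. 92 (1998).

[CS] H. Cassens, P. Slodowy, *On Kleinian singularities and quivers*, in Singularities, Progr. Math. 162 (1998).

[DR] V. Dlab, C. M. Ringel, *Indecomposable representations of graphs and algebras*, Mem. Amer. Math. Soc. 173 (1976).

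[FP] W. Fulton, R. Pandharipande, *Notes on stable maps and quantum cohomology*, Proc. Sympos. Pure Math. 62, Part 2 (1997).

[Hi1] N. Hitchin, *Polygons and gravitons*, Math. Proc. Cambridge Philos. Soc. 85 (1979).

[Hi2] N. Hitchin, *The central sphere of an ALE space*, Q. J. Math. 72 (2021); arXiv:2008.05915.

[Hi3] N. Hitchin, *ALE spaces and nodal curves*, arXiv:2402.04021.

[HKLR] N. Hitchin, A. Karlhede, U. Lindström, M. Roček, *Hyperkähler metrics and supersymmetry*, Comm. Math. Phys. 108 (1987).

[HN] N. Honda, F. Nakata, *Minitwistor spaces, Severi varieties, and Einstein–Weyl structure*, Ann. Global Anal. Geom. 39 (2011).

[Ho1] N. Honda, *On the twistor spaces of ALE gravitational instantons of type $A_{\rm odd}$*, arXiv:2603.14720.

[Ho2] N. Honda, *Gravitational instantons and hyperbolic space*, arXiv:2609.32243.

[Ho3] N. Honda, *Hyperelliptic curves, minitwistors, and spacelike Zoll spaces*, arXiv:2502.11388.

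[JT] P. Jones, K. P. Tod, *Minitwistor spaces and Einstein–Weyl spaces*, Class. Quantum Grav. 2 (1985).

[Ki] A. King, *Moduli of representations of finite-dimensional algebras*, Q. J. Math. 45 (1994).

[KN] P. Kronheimer, H. Nakajima, *Yang–Mills instantons on ALE gravitational instantons*, Math. Ann. 288 (1990).

[Kr1] P. Kronheimer, *The construction of ALE spaces as hyper-Kähler quotients*, J. Differential Geom. 29 (1989).

[Kr2] P. Kronheimer, *A Torelli-type theorem for gravitational instantons*, J. Differential Geom. 29 (1989).
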